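\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MW}{\operatorname{MW}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\title[Elliptic Calabi--Yau manifolds of high rank]{Elliptic Calabi--Yau manifolds of Mordell--Weil rank thirteen in every dimension, and threefolds of every rank up to fifteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $n\ge3$ we construct a smooth projective elliptic Calabi--Yau manifold with Mordell--Weil group $\ZZ^{13}$. The main step is a crepant resolution of a Weierstrass fourfold defined by Maschke's six quartic forms. In dimension three we realize $\ZZ^r$ by a flat fibration for every $0\le r\le15$. For $r\le14$ the base is $\PP^1\times\PP^1$ and only finitely many fibers are reducible. These threefolds are obtained by conifold transitions from one explicit Weierstrass model with $256$ nodes.
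\end{abstract}
\maketitle

\section{Introduction}

This paper gives elliptic Calabi--Yau manifolds of high Mordell--Weil rank in all dimensions $n\ge3$. Each construction starts from an elliptic curve
\begin{equation}\label{eq:basic}
 \eta^2=C(\xi)+l_+(\xi)s^4+l_-(\xi)s^{-4},
\end{equation}
where $C$ is a monic cubic and $l_\pm$ are nonzero polynomials of degree at most one. For general constant coefficients, this is an elliptic K3 surface over the $s$-line. We let the coefficients vary in such a way that the sextic
\[
 S(\xi)=C^2-4l_+l_-
\]
splits into linear factors.

For elliptic K3 surfaces the possible ranks are exactly $0,\dots,18$ \cite{Cox,Kuw,Kl}. For Calabi--Yau threefolds, rank ten was obtained by Grassi and Weigand \cite{GW} and rank twelve by Burek \cite[Theorem~1.1]{Bu}. The first example has no reducible fibers in codimension one. The second has two curves of fibers of type $\mathrm{IV}$. The paper \cite{Bu} also contains a fourfold of rank twelve and Kodaira dimension zero, but the model of it found there has no projective crepant resolution. Calabi--Yau fourfolds of rank up to six appear in \cite{Ki}, and we know of no earlier smooth example of rank above ten in dimension at least four. The upper bounds of \cite{GMPSW} are $28$ for threefolds, $18$ when the base is not $\PP^2$, and $38$ for a large class of fourfolds.

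Our first result exceeds rank twelve in every higher dimension.

\begin{Thm}\label{thm:dim}
For every $n\ge4$ there are a Calabi--Yau $n$-fold $X$, a smooth projective rational variety $B$, and an elliptic fibration $X\to B$ with a regular zero section such that $\MW(X/B)\simeq\ZZ^{13}$.
\end{Thm}

In dimension three we obtain a whole range of ranks.

\begin{Thm}\label{thm:range}
For every $0\le r\le15$ there is a Calabi--Yau threefold $X_r$ with a flat elliptic fibration $X_r\to B$ and a regular zero section such that the following assertions hold.
\begin{enumerate}
\item $\MW(X_r/B)\simeq\ZZ^r$.
\item If $r\le14$, then $B=\PP^1\times\PP^1$, all but finitely many fibers are integral, and $h^{1,1}(X_r)=r+3$. If $r=15$, then $B=\FF_3$.
\item The Hodge numbers $(h^{1,1},h^{2,1})$ of $X_{14}$ and $X_{15}$ are $(17,1)$ and $(20,0)$.
\end{enumerate}
\end{Thm}

In the language of F-theory, (ii) realizes the purely abelian gauge group $U(1)^r$ for every $r\le14$. We do not determine the largest possible rank in any dimension $n\ge3$. In particular, we neither construct nor exclude a threefold of rank sixteen. The fibrations constructed for Theorem~\ref{thm:dim} are not flat.

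Several ingredients come from earlier work. Cyclic base changes of elliptic K3 surfaces are a standard source of sections \cite{Kuw,Kl,GS,KK}. For $l_+=1$, equation \eqref{eq:basic} is a quartic base change of the surface with fibers $\mathrm{II}^*$ and $\mathrm{III}^*$ studied in \cite{Kum,CD}, and $S$ is its Satake sextic \cite{MS}. If $l_-$ is also constant in $\xi$, one gets the surfaces $F^{(4)}$ used by Burek. From \cite{Bu} we take the idea of making their sections rational over the parameter space, the choice of ruled base, and the use of sections for small resolutions. Elkies \cite{El} used invariants of a complex reflection group to write down Weierstrass models of rank ten. Our passage to higher dimension is a variant of Schoen's fiber product \cite{Sc}. Lowering the rank by a conifold transition is known in physics as Higgsing; see \cite{MP}.

Sections~\ref{sec:local} and~\ref{sec:basechange} contain the local tools. Sections~\ref{sec:maschke} and~\ref{sec:resolution} prove Theorem~\ref{thm:dim}. Section~\ref{sec:nodal} constructs $X_{14}$, Section~\ref{sec:conifold} derives all smaller ranks from it, and Section~\ref{sec:conic} adds rank fifteen. The sections of $X_{14}$ are listed in the appendix.

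\subsection{Conventions}
We work over $\CC$. A Calabi--Yau $n$-fold is a smooth projective variety with trivial canonical bundle and $H^j(\OO)=0$ for $0<j<n$. A rational section is identified with the closure of its image, and $O$ is the zero section. A Weierstrass model $\pi:W\to B$ with fundamental line bundle $\LL$ satisfies
\begin{equation}\label{eq:weier}
 K_W=\pi^*(K_B+\LL),\qquad \pi_*\OO_W=\OO_B,\qquad R^1\pi_*\OO_W=\LL^{-1}.
\end{equation}
If $W$ is normal and has a crepant resolution, its singularities are rational. So if $B$ is smooth and rational and $\LL=-K_B$, every projective crepant resolution is Calabi--Yau. Our resolutions are isomorphisms over the smooth locus, which contains $O$. We use the theory of elliptic surfaces \cite{SS} and the Shioda--Tate--Wazir formula \cite{Wa}.

\section{Local class groups and small resolutions}\label{sec:local}

Consider an analytic germ
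\begin{equation}\label{eq:cA}
 UV=g_1\cdots g_k,
\end{equation}
where the $g_j$ are pairwise non-associated irreducible germs in the remaining coordinates. Its class group is generated by the divisors $D_j=\{U=g_j=0\}$, with the single relation $\sum D_j=0$. Indeed, the singular locus has codimension at least three, so the class group embeds in $H^2$ of the smooth locus. The complement of $U=0$ has the homotopy type of a circle, and the Gysin sequence gives the claim.

If $k=2$ and $g_1,g_2$ are part of a coordinate system, we call \eqref{eq:cA} a \emph{transversal node}. A smooth divisor containing its singular locus generates the class group $\ZZ$. The sign is determined by the ruling of the tangent cone to which the tangent space of the divisor belongs.

The \emph{small blow-up} of a Weil divisor $D$ is $\operatorname{Proj}\bigoplus_{m\ge0}\OO(-mD)$, provided this algebra is finitely generated. It is the unique normal projective small modification on which $-D$ is relatively ample. Its existence can be checked analytically locally. For $D=\sum n_jD_j$ on \eqref{eq:cA}, divide the indices into groups $I$ according to the value of $n_j$. Blowing up the ideals $(U,\prod_{j\in I}g_j)$ in the order of these values gives the small blow-up. It is covered by the charts
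\begin{equation}\label{eq:charts}
 U'V'=\prod_{j\in I}g_j.
\end{equation}

We call a singular point of a projective variety \emph{split} if two conditions hold. First, it has the form \eqref{eq:cA} with every $g_j$ of multiplicity one. Second, for all $j\ne j'$ some global Weil divisor has a local class $\sum n_hD_h$ with $n_j\ne n_{j'}$.

\begin{Lem}\label{lem:split}
Small blow-ups exist over split points and have only split singularities there. A projective variety with only split singularities has a projective small resolution.
\end{Lem}
\begin{proof}
On the chart \eqref{eq:charts} a divisor keeps its coefficients $n_j$, $j\in I$. This proves the first assertion. As long as a singular point remains, some Weil divisor is not $\QQ$-Cartier, and its small blow-up raises the Picard number. The Picard number is bounded by the rank of the group of Weil divisors modulo algebraic equivalence, which does not change. Hence the process ends with a smooth variety.
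\end{proof}

\section{The quartic base change}\label{sec:basechange}

Let the coefficients of \eqref{eq:basic} be regular functions on an open subset of a smooth variety $Z$, and write $l_-=a\xi+b$. Near $s=0$ we use the Weierstrass coordinates $x=s^2\xi$, $y=s^3\eta$. The automorphism $\sigma:s\mapsto is$, which fixes $\xi$ and $\eta$, becomes
\[
 \sigma(x,y,s)=(-x,-iy,is).
\]

\begin{Lem}\label{lem:forms}
The Weierstrass model has the following local equations over $Z$.
\begin{enumerate}
\item Where $s\ne0,\infty$ and $(l_+,l_-)\ne(0,0)$, it is $UV=S(\xi)$.
\item The singular locus over $s=0$ is $x=y=a=0$. At its points with $b\ne0$, the equation is $UV=x(x^2+a)$, and $\sigma$ exchanges $U$ and $V$ up to a constant.
\end{enumerate}
\end{Lem}
\begin{proof}
If $l_+\ne0$, take $U,V=2l_+s^4+C\mp2\sqrt{l_+}\,s^2\eta$ as coordinates in place of $s,\eta$. The case $l_-\ne0$ is symmetric. Near $s=0$ the equation reads $y^2=x^3+ax+s^2\epsilon$, where $\epsilon$ is $\sigma$-invariant and equals $b$ at $x=s=0$. Take $U,V=y\pm s\sqrt\epsilon$.
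\end{proof}

\begin{Lem}\label{lem:bound}
Let $Z=\PP^1$, and let \eqref{eq:basic} define a Weierstrass model $W$ with $\LL=-K_B$ over a Hirzebruch surface $B\to Z$. Assume that $\Gamma=\{s=0\}$ has $\Gamma^2\ge0$ and that $W$ has isolated singularities outside $s=\infty$. Assume also that $a\not\equiv0$ and that $a,b$ have no common zero. Put $M=\MW(W/B)\otimes\QQ$.
\begin{enumerate}
\item The group $\MW(W/B)$ is torsion-free.
\item One has $\dim M/M^\sigma\le14$, and $\dim M/M^\sigma\le13$ if $\deg_\xi l_+=0$.
\item A nonzero section fixed by $\sigma^2$ has nonzero local class at some singular point over $\Gamma$.
\item A section fixed by $\sigma$ has local class zero at the singular points of $\pi^{-1}(\Gamma)$ over the simple zeros of $a$. In particular, $M^\sigma=0$ if all zeros of $a$ are simple.
\end{enumerate}
\end{Lem}
\begin{proof}
All fibers of $W$ are integral, so $P\mapsto P-O$ is a homomorphism to the class group modulo pullbacks from $B$. By Bertini's theorem, the surface $W_{\Gamma'}$ over a general $\Gamma'\in|\Gamma|$ is smooth. For $P\ne O$ we therefore have
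\begin{equation}\label{eq:negative}
 (P-O)^2\cdot W_{\Gamma'}\le-2\LL\cdot\Gamma<0.
\end{equation}
The left side vanishes if $P$ is torsion. This proves (i).

The sections with $\sigma^2P=-P$ are those whose coordinates $x,y$ are functions of $z=s^2$. They come from the rational elliptic surface
\begin{equation}\label{eq:res}
 y^2=z^3C(x/z)+z^5l_+(x/z)+z\,l_-(x/z)
\end{equation}
and have rank at most eight. The sections with $\sigma P=-P$ come from
\[
 y_1^2=t^3C(x_1/t)+t^4l_+(x_1/t)+t^2l_-(x_1/t),\qquad t=s^4,\quad x_1=s^4\xi,\quad y_1=s^6\eta.
\]
This rational elliptic surface has a fiber of type $\mathrm{III}$ at $t=0$. At $t=\infty$ the type is $\mathrm{III}$ if $\deg l_+=1$ and $\mathrm{IV}$ otherwise. Its rank is at most six or five, respectively. This proves (ii).

On the generic fiber over $\Gamma$, the map $\sigma^2$ acts as $-1$. So if $\sigma^2P=P$, then $Q=2P$ specializes to zero there. Suppose that all local classes of $P$ over $\Gamma$ vanish. Then $\OO(Q-O)$ is a line bundle near $W_\Gamma$. On $W_\Gamma$ it has degree zero on the fibers and has a rational section with vertical divisor. Its self-intersection on $W_\Gamma$ is thus zero, and the same holds on nearby surfaces $W_{\Gamma'}$. By \eqref{eq:negative} and (i), $P=O$. This proves (iii).

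Over a simple zero of $a$, the point of Lemma~\ref{lem:forms}(ii) is a node. The map $\sigma$ sends the generator $\{U=x=0\}$ of its class group to $\{V=x=0\}$, the opposite generator. This proves (iv).
\end{proof}

\section{The Maschke family}\label{sec:maschke}

\subsection{The Weierstrass model}\label{sec:model}
Let $H$ be a line bundle on a smooth projective variety $Z$. Let $\xi_1,\dots,\xi_6$ be distinct sections of $H^4$ satisfying the equations of the Igusa quartic,
\begin{equation}\label{eq:igusa}
 \sum\xi_j=0,\qquad\Bigl(\sum\xi_j^2\Bigr)^2=4\sum\xi_j^4.
\end{equation}
By Newton's identities, these equations say that
\begin{equation}\label{eq:satake}
 S=\prod(\xi-\xi_j)=C^2-4l,\qquad C=\xi^3+A_8\xi+A_{12},\qquad l=A_{20}\xi+A_{24},
\end{equation}
for unique sections $A_d$ of $H^d$. With $l_+=1$ and $l_-=l$, equation \eqref{eq:basic} becomes
\begin{equation}\label{eq:WZ}
 W_Z:\quad y^2=x^3+(A_8s^4+A_{20})x+s^{10}+A_{12}s^6+A_{24}s^2.
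\end{equation}
We regard $s$ as the fiber coordinate on $H^3$. Let $B_Z\to Z$ be the completion of this bundle by a section $B_\infty$ at infinity. Then $\LL=2B_\infty+5H$ and $K_{B_Z}=K_Z-2B_\infty-3H$, so
\begin{equation}\label{eq:canonical}
 K_{W_Z}=K_Z+2H.
\end{equation}
In the chart $r=1/s$ the equation is
\[
 y^2=x^3+r^4(A_8+A_{20}r^4)x+r^2(1+A_{12}r^4+A_{24}r^8).
\]
This has a transversal $\mathrm A_2$ singularity along $x=y=r=0$. Blowing up this locus resolves it crepantly, with two exceptional divisors. We denote the result by $W_Z'$.

Put $c_j=C(\xi_j)/2$, so that $c_j^2=l(\xi_j)$. There are six sections
\[
 P_j=(\xi_js^2,\ sR_j),\qquad R_j=s^4+c_j.
\]
In the coordinates of Lemma~\ref{lem:forms}(i), one has $P_j=\{U=\xi-\xi_j=0\}$. Hence every singular point with $s\ne0,\infty$ is split. A singular point with $s=0$, $A_{24}\ne0$ and $dA_{20}\ne0$ is a transversal node. It is split because $P_1$ is a smooth divisor containing the singular locus there.

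\subsection{Maschke's quartics}
On $\PP^3$ put $\phi=\sum u_j^4$, $\chi=u_0u_1u_2u_3$, and
\[
 \psi_1=u_0^2u_1^2+u_2^2u_3^2,\qquad\psi_2=u_0^2u_2^2+u_1^2u_3^2,\qquad\psi_3=u_0^2u_3^2+u_1^2u_2^2.
\]
Maschke's forms are
\begin{align*}
 \xi_1&=\phi-6(\psi_1+\psi_2+\psi_3),&\xi_3&=\phi+6(\psi_1-\psi_2+\psi_3),&\xi_5&=-2\phi-24\chi,\\
 \xi_2&=\phi-6(\psi_1-\psi_2-\psi_3),&\xi_4&=\phi+6(\psi_1+\psi_2-\psi_3),&\xi_6&=-2\phi+24\chi.
\end{align*}
We use two classical facts \cite{Ma,Ed}. The six forms satisfy \eqref{eq:igusa}, and every permutation of them is induced by a linear substitution. Since $\xi_2+\xi_3+\xi_4=3(\sum u_j^2)^2$, every sum of three of them is the square of a nondegenerate quadratic form. Complementary triples give the same quadric.

\begin{Lem}\label{lem:lines}
The locus $A_{20}=A_{24}=0$ in $\PP^3$ is a finite union of lines. The divisor of $A_{20}$ is the sum of ten smooth quadrics, which are disjoint outside these lines.
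\end{Lem}
\begin{proof}
One has $l=0$ exactly when the $\xi_j$ coincide in pairs. Up to symmetry, this is the vanishing of
\begin{equation}\label{eq:differences}
\begin{gathered}
 \xi_2-\xi_1=12(u_0^2+u_1^2)(u_2^2+u_3^2),\qquad
 \xi_4-\xi_3=12(u_0^2-u_1^2)(u_2^2-u_3^2),\\
 \xi_6-\xi_5=48u_0u_1u_2u_3.
\end{gathered}
\end{equation}
Their common zeros are the lines $u_0=u_1=0$ and $u_2=u_3=0$.

If a triple sum vanishes, then $S=F_1F_2$ with monic cubics $F_1,F_2$ having no quadratic term. It follows that $2C=F_1+F_2$ and $16l=(F_1-F_2)^2$. Thus $A_{20}=0$ and $F_1,F_2=C\pm2\sqrt{A_{24}}$. If $A_{24}\ne0$, these cubics are coprime and determine the partition into triples. Conversely, $A_{20}=0$ gives such a factorization, so $A_{20}$ is not identically zero. It has degree twenty, which proves the lemma.
\end{proof}

Fix a general plane $\Pi\subset\PP^3$, with $H=\OO_\Pi(1)$. Its intersection points with the lines of Lemma~\ref{lem:lines} will be called \emph{cusps}.

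\begin{Pro}\label{prop:rank13}
The Mordell--Weil rank of $W_\Pi$ is at least thirteen. For a general line $L\subset\Pi$, the Mordell--Weil group of $W_L$ is torsion-free of rank at most thirteen.
\end{Pro}
\begin{proof}
The second assertion follows from Lemmas~\ref{lem:bound} and~\ref{lem:lines}.

Take a point of $\Pi$ which is not a cusp and where $\xi_j=\xi_k$. Then $C(\xi_j)\ne0$, since otherwise $l$ would have a double root. So there is a singular point with $\xi=\xi_j$ and $2s^4=-C(\xi_j)\ne0$. Its class group shows that a relation $\sum n_hP_h=O$ forces $n_j=n_k$. Hence the $P_j$ span a group of rank at least five. It is fixed by $\sigma^2$.

Now consider the surfaces \eqref{eq:res} as a family over the affine cone $\CC^3$ over $\Pi$. They are smooth along $z=\infty$. They are smooth along $z=0$ unless $A_{20}=A_{24}=0$, which happens on finitely many lines. Let $\Omega\subset\CC^3$ be the complement of these lines; it is simply connected. By Lemma~\ref{lem:forms}(i), the family over $\Omega$ has the form $UV=\prod(\xi-\xi_j)$ at every singular point of a fiber. The charts \eqref{eq:charts} give a simultaneous resolution locally on $\Omega$. Hence the monodromy on $H^2$ of the smooth members is trivial.

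A smooth member is a rational elliptic surface with irreducible fibers, so its Mordell--Weil lattice is $\mathrm E_8$. Its $240$ minimal sections form a trivial finite \'etale cover of the locus of smooth members. Each sheet is preserved by the connected group $\CC^*$, and so descends to a rational section of $W_\Pi$. We obtain eight independent sections with $\sigma^2P=-P$. Together with the $P_j$ they span a group of rank at least thirteen.
\end{proof}

\section{A crepant resolution of the fourfold}\label{sec:resolution}

The singular locus of $W'_\Pi$ has dimension one. By Section~\ref{sec:model} and Lemma~\ref{lem:lines}, all its points are split except the points $x=y=s=0$ over the cusps. Fix a cusp $o$ and let $p$ be this point over it. At $o$ the indices fall into three pairs, on which the $\xi_j$ take three distinct values. Put $x_j=x-\xi_js^2$. Square brackets denote divided differences.

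\begin{Lem}\label{lem:paired}
If $j$ and $k$ are paired at $o$, then $P_j+P_k$ is Cartier at $p$.
\end{Lem}
\begin{proof}
The function $h=C[\xi_j,\xi_k]/2$ is a unit, since $C$ has simple roots at $o$. The function $s(y-sR_j)-hx_j$ defines the line through $P_j$ and $P_k$, and it vanishes on no fiber. The third intersection point has $x=h^2/s^2-(\xi_j+\xi_k)s^2$, so it stays away from $p$.
\end{proof}

\begin{Lem}\label{lem:cusp}
Suppose that $j$ and $k$ are not paired at $o$. Near $p$, the small blow-ups of $P_j$ and then of $P_k$ exist, and the result has only split singularities.
\end{Lem}
\begin{proof}
Renumber so that $j=1$, $k=2$, and the index $3$ belongs to the third pair. Put
\[
 \delta=\xi_2-\xi_1,\qquad\delta'=\xi_3-\xi_2,\qquad\kappa=\xi_1+\xi_2+\xi_3=\Theta^2.
\]
Then $\delta,\delta',\delta+\delta'$ are units. The function $\Theta$ vanishes at $o$ with nonzero differential.

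\smallskip\noindent\emph{The two blow-ups.}
Newton interpolation at $x=\xi_1s^2$ and $x=\xi_2s^2$ turns \eqref{eq:WZ} into
\[
 (y-sR_1)(y+sR_1)=x_1G,\qquad G=(R_2^2-R_1^2)/\delta+x_2(x_3+\kappa s^2).
\]
Introduce $m\in\PP^1$ by $y-sR_1=mx_1$ and $m(y+sR_1)=G$. This complete intersection has positive-dimensional fibers only over singular points. It is therefore normal and is the small blow-up of $P_1$. Over $p$ the linear parts of the two equations are $y-mx$ and $my$. In homogeneous form they are independent except at $m=0$.

Near $m=0$ we eliminate $y$ and use $x_1=x_2+\delta s^2$. This gives
\[
 \delta x_2(m^2-x_3-\kappa s^2)=T_-T_+,\qquad T_\pm=R_2\pm(R_1+\delta ms).
\]
Here $P_2=\{x_2=T_-=0\}$. As before, its small blow-up is given by $T_-=\lambda x_2$ and $\delta(m^2-x_3-\kappa s^2)=\lambda T_+$, with $\lambda\in\PP^1$. We use $x_3=x_2-\delta's^2$ to eliminate $x$, and obtain
\begin{equation}\label{eq:lambda}
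 \lambda\delta\bigl(m^2+(\delta'-\kappa)s^2\bigr)=\lambda^2T_++\delta T_-.
\end{equation}
Let $w=(w_1,w_2)$ be local coordinates on $\Pi$ at $o$. By Lemma~\ref{lem:split}, it remains to study \eqref{eq:lambda} along the curve $\Lambda=\{m=s=w=0\}\simeq\PP^1$. The equation is invariant under the involution $\iota:(m,s)\mapsto(-m,-s)$.

\smallskip\noindent\emph{The quadratic part along $\Lambda$.}
By \eqref{eq:differences}, paired roots differ by functions of order two. So modulo $(w)^4$, the roots of $C$ are the midpoints of the three pairs. It follows that $c_1,c_2,c_3$ have order two. For suitable $w$, their leading forms $Q_1,Q_2,Q_3$ are, in some order, nonzero multiples of
\[
 w_1^2+w_2^2,\qquad w_1^2-w_2^2,\qquad w_1w_2.
\]
These forms are pairwise orthogonal for the discriminant. If $d_h=\operatorname{disc}Q_h$, the only linear relation among their squares is $\sum Q_h^2/d_h=0$. On the other hand, $c_h^2=l(\xi_h)$ and $l[\xi_1,\xi_2,\xi_3]=0$. Comparing the two relations gives
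\[
 d_1:d_2=(\delta+\delta'):(-\delta'),
\]
where in this step $\delta,\delta'$ denote the values at $o$.

Equation \eqref{eq:lambda} has order two in $(m,s,w)$. Its quadratic part is $q'-q''$, where
\[
 q'=\delta\bigl(\lambda m^2+(\delta-\lambda^2)ms+\lambda\delta's^2\bigr),\qquad
 q''=(\lambda^2-\delta)Q_1+(\lambda^2+\delta)Q_2.
\]
The discriminants of both binary forms are nonzero constant multiples of
\[
 \Delta(\lambda)=(\lambda^2-\delta)^2-4\delta'\lambda^2
 =\delta^{-1}\bigl((\delta+\delta')(\lambda^2-\delta)^2-\delta'(\lambda^2+\delta)^2\bigr).
\]
This polynomial has four simple roots. At all other points of $\Lambda$, including $\lambda=\infty$, the Morse lemma with a parameter gives a transversal node.

\smallskip\noindent\emph{The class of $P_3$.}
On $P_3$ one has $2ms=C[\xi_1,\xi_3]$. Therefore $2T_-=-\delta\delta'\kappa$ and $2\lambda s^2=-\delta\Theta^2$ there. By the proof of Lemma~\ref{lem:lines}, $C[\xi_1,\xi_3]$ vanishes along $\Theta=0$. It has order at least two, so it equals $2\Theta\Theta'$ with $\Theta'(o)=0$. Near a general point of $\Lambda$, the divisor $P_3$ is thus the union of the two smooth divisors
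\[
 \Theta=\pm\mu s,\quad m=\pm\mu\Theta',\qquad\mu=\sqrt{-2\lambda/\delta}.
\]
Both contain $\Lambda$, and $\iota$ exchanges them. Since $\iota$ has determinant one on $(m,s,w)$, it preserves each ruling of the tangent cone. Hence $P_3$ has local class $\pm2$. The locus where $P_3$ is not Cartier is closed, so all transversal nodes on $\Lambda$ are split.

\smallskip\noindent\emph{The four remaining points.}
Let $t$ be a parameter on $\Lambda$ at a root of $\Delta$. Diagonalize $q'$ and $q''$, and split off the two nondegenerate squares. The equation becomes
\[
 UV=g,\qquad g\equiv t(z_1^2-z_2^2)\pmod{(z_1,z_2)^3}.
\]
The germ $g$ is invariant under $\iota:z_1\mapsto-z_1$. It has multiplicity three, and it is reduced because the singular locus has dimension one.

Along the punctured $t$-axis, $g=0$ has two smooth branches, exchanged by $\iota$. If they belonged to one irreducible factor of $g$, every generator of the class group would be Cartier along the punctured axis. This is false for $P_3$. So they belong to two factors $g_1,g_2$, exchanged by $\iota$. These have equal multiplicity, which must be one. Hence $g=g_1g_2g_3$. Up to scalars, the linear parts are $z_1-z_2$, $z_1+z_2$, and $t$ plus a linear form in $z_1,z_2$.

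Each of the three punctured curves $U=V=g_h=g_{h'}=0$ consists of transversal nodes, which we already know to be split. A class $\sum n_eD_e$ restricts to $\pm(n_h-n_{h'})$ along such a curve. Therefore the point itself is split.
\end{proof}

\begin{Pro}\label{prop:Y}
The fourfold $W_\Pi$ has a projective crepant resolution $Y$. It satisfies $K_Y=-H$ and $H^j(Y,\OO_Y)=0$ for $j>0$.
\end{Pro}
\begin{proof}
Starting from $W_\Pi'$, take the small blow-ups of $P_1,P_2,P_3$ in turn. At a cusp where $1$ and $2$ are not paired, Lemma~\ref{lem:cusp} applies to the first two steps. At a cusp where they are paired, the second step is an isomorphism near $p$ by Lemma~\ref{lem:paired}, and Lemma~\ref{lem:cusp} applies to $P_1,P_3$. By Lemma~\ref{lem:split}, all three blow-ups exist and the result has a projective small resolution $Y$.

The canonical class is given by \eqref{eq:canonical}. Since $\LL^{-1}=K_{B_\Pi}+H$, its cohomology is dual to that of $-H$, which vanishes. Now apply \eqref{eq:weier}.
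\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $k=n-3\ge1$. Let $Z\subset\Pi\times\PP^k$ be a general divisor of bidegree $(1,k+1)$, and let $X$ be its inverse image in $Y\times\PP^k$. Both are smooth by Bertini's theorem, and $X$ is anticanonical. The sequence
\[
 0\longrightarrow\omega_{Y\times\PP^k}\longrightarrow\OO_{Y\times\PP^k}\longrightarrow\OO_X\longrightarrow0
\]
and Proposition~\ref{prop:Y} show that $X$ is connected and Calabi--Yau. The variety $Z$ is rational, and $X\to B_Z$ is an elliptic fibration with Weierstrass model $W_Z$ and a regular zero section.

Since $Z$ dominates $\Pi$, the rank is at least thirteen by Proposition~\ref{prop:rank13}. A general fiber of $Z\to\PP^k$ is a line $L\subset\Pi$ that avoids the cusps and is transversal to the ten quadrics. The Mordell--Weil group is finitely generated, so restriction to a very general fiber is injective. Proposition~\ref{prop:rank13} now gives $\MW(X/B_Z)\simeq\ZZ^{13}$.
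\end{proof}

\section{A nodal Weierstrass model over \texorpdfstring{$\PP^1\times\PP^1$}{P1 x P1}}\label{sec:nodal}

Let $s,v$ be coordinates on $B=\PP^1\times\PP^1$. Put
\[
 c=\frac{v^2+v^{-2}}2,\quad d=\frac{v^2-v^{-2}}2,\quad c'=\frac{s^2+s^{-2}}2,\quad d'=\frac{s^2-s^{-2}}2,\qquad T_1=cd',\quad T_2=dc',
\]
and
\[
 q=\xi^2-18\xi+16,\qquad\alpha=128-80\xi,\qquad\beta=36\xi-32,\qquad\gamma=16-17\xi.
\]
Then $\alpha\gamma-\beta^2=64q$. In the coordinates $x=s^2v^2\xi$, $y=s^3v^3\eta$, the equation
\begin{equation}\label{eq:W14}
 W:\quad\eta^2=\xi q+\alpha T_1^2+2\beta T_1T_2+\gamma T_2^2
\end{equation}
is a Weierstrass model with $\LL=-K_B$. It is invariant under $\sigma:s\mapsto is$ and $\tau:v\mapsto iv$. It is also invariant under $(s,v)\mapsto(1/s,1/v)$ and under $\varsigma:(s,v)\mapsto(\zeta v,\zeta s)$, where $\zeta^2=i$.

Since $c'^2-d'^2=1$, the right side of \eqref{eq:W14} is $Ec'^2+2Fc'd'+Gd'^2$, with
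\[
 E=\xi q+\gamma d^2,\qquad F=\beta cd,\qquad G=\alpha c^2-\xi q.
\]
Thus \eqref{eq:W14} has the form \eqref{eq:basic}, with $2C=E-G$ and $4l_\pm=E+G\pm2F$. Expansion gives
\begin{gather}
 S=F^2-EG=q\cdot\bigl((\xi-1)^2-c^2\bigr)\bigl((\xi-8)^2+64d^2\bigr),\label{eq:S14}\\
 l_-=-\tfrac1{16}(169v^4+126+25v^{-4})\xi+(13v^4+14+5v^{-4}),\label{eq:l14}
\end{gather}
and $l_+$ is obtained from $l_-$ by $v\mapsto1/v$.

\begin{Pro}\label{prop:nodes}
The singular locus of $W$ consists of $256$ nodes.
\end{Pro}
\begin{proof}
By \eqref{eq:l14}, the coefficient $a$ has eight simple zeros. None is $0$ or $\infty$, and none is a zero of $b$. Lemma~\ref{lem:forms}(ii) gives eight nodes over $s=0$. By symmetry, the same holds over $s=\infty$, $v=0$ and $v=\infty$.

Let $v\ne0,\infty$. We first check that $E,F,G$ have no common zero. If $d=0$ or $c=0$, a common zero would be a root of $\xi q$ and of $\alpha$ or $\gamma$, and there is none. If $\beta=0$, then $\xi=8/9$, and $E=G=0$ gives $c^2=1/81$ and $d^2=-64/81$. This contradicts $c^2-d^2=1$. A singular point has $\eta=0$, so Lemma~\ref{lem:forms}(i) applies at every singular point over the torus.

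The curve $S=0$ in the $(v,\xi)$-plane is the union of the six graphs
\begin{equation}\label{eq:graphs}
 \xi=9\pm\sqrt{65},\qquad\xi=1\pm c,\qquad\xi=8(1\pm id).
\end{equation}
The second pair crosses transversally at $c=0$, where $\xi=1$. The third pair crosses transversally at $d=0$, where $\xi=8$. A graph of the second pair meets one of the third where
\[
 64(\xi-1)^2+(\xi-8)^2-64=(13\xi-8)(5\xi-8)=0.
\]
The roots are simple, so these crossings are transversal. The critical values of the four nonconstant graphs lie in $\{0,2,16\}$, so they cross the constant graphs transversally as well. The listed values of $\xi$ show that no three graphs meet. Each of the fourteen intersecting pairs crosses at four values of $v$.

At a crossing, $l_+l_-\ne0$. Otherwise $C=0$ there, and exactly one of $l_\pm$ vanishes, because $E,F,G$ have no common zero. Since $S$ has a double root, that polynomial vanishes identically in $\xi$, which \eqref{eq:l14} excludes. So each crossing gives four nodes, at $2l_+s^4=-C$. The total is $32+14\cdot4\cdot4=256$.
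\end{proof}

Put $M=\MW(W/B)\otimes\QQ$. Let $M_{\epsilon\epsilon'}$ be the subspace on which $(\sigma^2,\tau^2)$ acts by the signs $(\epsilon,\epsilon')$. The local class at a node $p$ is a linear form $\nu_p:M\to\QQ$, defined up to sign. Let $\mathcal A$ be the set of nodes over the torus with $\xi=1$, and $\mathcal A'$ the set of those with $\xi=8$. Both are stable under $\sigma$ and $\tau$.

\begin{Pro}\label{prop:rank14}
The group $\MW(W/B)$ is free of rank fourteen. Moreover:
\begin{enumerate}
\item the common kernel of the $\nu_p$ with $p\in\mathcal A\cup\mathcal A'$ is $M_{++}\oplus M_{--}$;
\item no nonzero element of $M_{--}$ is annihilated by all $\nu_p$;
\item $W$ has a projective small resolution $X_{14}$, and $(h^{1,1},h^{2,1})=(17,1)$.
\end{enumerate}
\end{Pro}
\begin{proof}
Lemma~\ref{lem:bound} shows that the group is torsion-free of rank at most fourteen. The appendix gives regular sections
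\[
 Q_\pm\in M_{++},\qquad P_1,P_2\in M_{+-},\qquad P_1',P_2'\in M_{-+},\qquad R_\pm\in M_{--}.
\]
For a regular section, $\nu_p=\pm1$ if it passes through $p$, and $\nu_p=0$ otherwise.

The nodes with $\xi=9\pm\sqrt{65}$ show that $Q_+$ and $Q_-$ are independent. Through $\tau$, the space $M_{+-}$ is a vector space over $\QQ(i)$. The common kernel of the $\nu_p$, $p\in\mathcal A$, meets it in a $\QQ(i)$-subspace that contains $P_2$ but not $P_1$. For $\mathcal A'$ the roles are reversed. Hence $\dim_\QQ M_{+-}\ge4$, and likewise $\dim_\QQ M_{-+}\ge4$. Through $\sigma$, the space $M_{--}$ is also a vector space over $\QQ(i)$. The sections $R_\pm$ lie in different eigenspaces of $\sigma\tau$, so $\dim_\QQ M_{--}\ge4$. These bounds add up to fourteen, and so all are equalities. The incidences in the appendix now give (i).

The space $M_{--}$ is the sum of two non-isomorphic irreducible $\QQ[\sigma,\tau]$-modules, generated by $R_+$ and $R_-$. For (ii) it therefore suffices to show that each $R_\pm$ passes through a node. Write $W$ as $y^2=\Psi(x)$, and the section as $(x_0,y_0)$. Then $y_0$ and $\Psi'(x_0)$ are sections of the ample bundles $\LL^3$ and $\LL^4$, so they have a common zero. Differentiating $y_0^2=\Psi(x_0)$ shows that $W$ is singular there.

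Every node over the torus lies on one of $Q_\pm,P_1,\tau P_1,P_2,\tau P_2$, whose $\xi$-coordinates are \eqref{eq:graphs}. Every other node lies on $Q_+$. So all nodes are split, and Lemma~\ref{lem:split} gives $X_{14}$. Its Picard number is $2+1+14=17$. A smooth Weierstrass model over $B$ has Euler characteristic $-60K_B^2=-480$. Hence $e(X_{14})=-480+2\cdot256=32$ and $h^{2,1}=1$.
\end{proof}

\section{Conifold transitions}\label{sec:conifold}

We use the following theorem of Friedman, Kawamata and Tian \cite{Fr,Ka,Ti}. Let $\widehat Y\to Y$ be a small resolution of a nodal threefold, with $\widehat Y$ Calabi--Yau and exceptional curves $C_p$. If $\sum\lambda_p[C_p]=0$ in $H_2(\widehat Y,\QQ)$ with all $\lambda_p\ne0$, then $Y$ has a smoothing $Y_t$. In that case $b_2(Y_t)=b_2(\widehat Y)-\dim\langle[C_p]\rangle$ \cite{Cl}.

Keep the notation of Section~\ref{sec:nodal}. For a subspace $N\subset M$, let $\Sigma_N$ be the set of nodes with $\nu_p|_N=0$. We call $N$ \emph{admissible} if it is the common kernel of the $\nu_p$, $p\in\Sigma_N$, and these forms satisfy a linear relation with all coefficients nonzero. The space $M$ is admissible, since $\Sigma_M$ is empty.

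\begin{Lem}\label{lem:chain}
There are admissible subspaces of every dimension $0,\dots,14$.
\end{Lem}
\begin{proof}
Let $N$ be admissible. Suppose that there are nodes $p\ne p'$ with $\nu_p|_N=\pm\nu_{p'}|_N\ne0$. We claim that $N'=N\cap\ker\nu_p$ is admissible. The set $\Sigma_{N'}\setminus\Sigma_N$ has at least two elements, and its forms are proportional on $N$. So a combination of them with all coefficients nonzero vanishes on $N$. It is then a combination of the forms from $\Sigma_N$. Adding a general multiple of the old relation proves the claim.

We find such a pair at each step of a descent from $M$ to $0$.

If $N\supsetneq M_{++}\oplus M_{--}$, Proposition~\ref{prop:rank14}(i) gives $p\in\mathcal A\cup\mathcal A'$ with $\nu_p|_N\ne0$. Take $p'=\sigma^2\tau^2p$. The map $\sigma^2\tau^2$ acts by $-1$ on $M/(M_{++}\oplus M_{--})$, so $\nu_{p'}=\pm\nu_p$. The space $N'$ still contains $M_{++}\oplus M_{--}$.

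If $M_{--}\subsetneq N\subset M_{++}\oplus M_{--}$, Lemma~\ref{lem:bound}(iii) gives a node $p$ over $s=0$ with $\nu_p|_N\ne0$. The map $\sigma^2$ acts trivially on its class group, so $\nu_p$ vanishes on $M_{--}$. Take $p'=\tau^2p$, and note that $\tau^2$ acts trivially on $N/M_{--}$.

If $0\ne N\subset M_{--}$, choose $p$ by Proposition~\ref{prop:rank14}(ii). By the preceding paragraph and symmetry, it does not lie over $s=0$ or $s=\infty$. Take $p'=\sigma^2p$.
\end{proof}

\begin{Pro}\label{prop:smoothing}
Let $N$ be admissible of dimension $r<14$. Then there is a Calabi--Yau threefold $X_r$ with a flat elliptic fibration over $B$, a regular zero section, only finitely many non-integral fibers, and Mordell--Weil group $\ZZ^r$.
\end{Pro}
\begin{proof}
Choose a section $P\in N$ with $\nu_p(P)\ne0$ for all $p\notin\Sigma_N$. Its small blow-up $Y\to W$ resolves exactly the nodes outside $\Sigma_N$. By Lemma~\ref{lem:split}, $Y$ has a projective small resolution $\widehat Y$. The space $H^2(\widehat Y,\QQ)$ is spanned by pullbacks from $B$ and by sections. The curves $C_p$ pair with these classes through $\pm\nu_p$. Hence $Y$ has a smoothing $\mathcal Y$ over a disk $\mathbb D$, and
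\[
 b_2(Y_t)=17-(14-r)=r+3.
\]

We shrink $\mathbb D$ as needed. Since $H^1(\OO_Y)=H^2(\OO_Y)=0$, line bundles on $Y$ extend uniquely to $\mathcal Y$. So $Y_t$ is projective and Calabi--Yau. Let $H_1,H_2$ be the two rulings of $B$. By \eqref{eq:weier}, their pullbacks to $Y$ have vanishing $H^1$. Their sections therefore extend, and $Y\to B$ extends to a morphism $\mathcal Y\to B\times\mathbb D$. This morphism has one-dimensional fibers and Cohen--Macaulay source, so it is flat.

The zero section lies in the smooth locus of $Y$. Its normal bundle $K_B$ has vanishing $H^1$, so it deforms to a section of $Y_t\to B$ by \cite{Ko}. The locus of non-integral fibers is closed in $B\times\mathbb D$ and finite for $t=0$. It is thus finite for small $t$. The Shioda--Tate--Wazir formula gives rank $b_2(Y_t)-3=r$. The argument of Lemma~\ref{lem:bound}(i) excludes torsion.
\end{proof}

\section{A rational curve on the Igusa quartic}\label{sec:conic}

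Let $Z\simeq\PP^1$ be the conic $t_1^2+t_2^2+t_3^2=0$, and let $H=\OO_{\PP^1}(1)$. We apply Section~\ref{sec:model} to the six sections
\[
 t_1^2\pm2it_2t_3,\qquad t_2^2\pm2it_3t_1,\qquad t_3^2\pm2it_1t_2
\]
of $H^4$. Put $f=t_1^2t_2^2+t_2^2t_3^2+t_3^2t_1^2$ and $g=(t_1t_2t_3)^2$. Expansion gives \eqref{eq:satake} with
\[
 A_8=3f,\qquad A_{12}=11g,\qquad A_{20}=-fg,\qquad A_{24}=-f^3-g^2.
\]
On $Z$, the form $f$ has eight simple zeros and $g$ has six double zeros. They have no common zero. The base is $\FF_3$, and $K_{W_Z}=0$ by \eqref{eq:canonical}.

\begin{Pro}\label{prop:rank15}
The Mordell--Weil group of $W_Z$ is $\ZZ^{15}$. The threefold $W_Z'$ has a projective small resolution $X_{15}$, and $(h^{1,1},h^{2,1})=(20,0)$.
\end{Pro}
\begin{proof}
By Section~\ref{sec:model}, all singular points of $W_Z'$ are split, except possibly the six with $s=g=0$. By Lemma~\ref{lem:forms}(ii), these have the form
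\begin{equation}\label{eq:triple}
 UV=x(x-w)(x+w),
\end{equation}
where $w$ is a local parameter on $Z$.

Choose an analytic small resolution $X'$ of $W_Z'$ by means of the charts \eqref{eq:charts}. In these charts the map $X'\to Z$ is smooth, apart from one chart $U'V'=x^2+A_{20}$ over each zero of $f$. So $X'\to Z$ is a K3 fibration with eight one-nodal fibers, and $e(X')=48-8=40$.

The manifold $X'$ is Moishezon, with trivial canonical bundle and $H^1(\OO)=H^2(\OO)=0$. It has a Hodge decomposition, so $b_1=0$ and $b_3\ge2$. Moreover, $b_2$ is the rank of the class group of $W_Z'$. This rank is $2+1+2+r$, where $r$ is the Mordell--Weil rank. From $40=2+2b_2-b_3$ we get $b_2\ge20$, that is, $r\ge15$.

Line bundles on $X'$ span a nondegenerate lattice of rank $r+4$ on a very general fiber, and hence on every fiber. On the minimal resolution of a nodal fiber, the exceptional curve is orthogonal to this lattice. Thus $r+5\le20$. So $r=15$, $b_2=20$ and $b_3=2$.

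By Lemma~\ref{lem:bound}, there is no torsion and there is a nonzero $\sigma$-invariant section. It has nonzero class at one of the points \eqref{eq:triple}. Let $D_0,D_+,D_-$ correspond to the three factors. Then $\sigma D_0=-D_0$ and $\sigma D_\pm=-D_\mp$, so the invariant classes are the multiples of $D_+-D_-$. A nonzero multiple has three distinct coefficients, so this point is split.

The tetrahedral group, generated by cyclic permutations and even sign changes of the $t_j$, fixes $f$ and $g$. Its binary cover acts on $W_Z'$ and permutes the six points transitively. So all six are split, and Lemma~\ref{lem:split} gives $X_{15}$. We may take $X'=X_{15}$ above, which gives the Hodge numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Propositions~\ref{prop:rank14} and~\ref{prop:rank15} give $X_{14}$ and $X_{15}$. They are Calabi--Yau by \eqref{eq:weier}. Their fibrations have one-dimensional fibers over a smooth base and are therefore flat. The fibers of $X_{14}$ are integral outside the images of the nodes. For $r\le13$, combine Lemma~\ref{lem:chain} with Proposition~\ref{prop:smoothing}.
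\end{proof}

\appendix
\section{Explicit sections and their incidences}

We list the sections of \eqref{eq:W14} used in Section~\ref{sec:nodal}. In each case $s^2v^2\xi$ is a polynomial of bidegree at most $(4,4)$. So the section is regular and disjoint from $O$.

For $\xi=9\pm\sqrt{65}$ one has $q=\alpha\gamma-\beta^2=0$. The right side of \eqref{eq:W14} is then the square of a linear form in $T_1,T_2$. This defines $Q_\pm\in M_{++}$.

By \eqref{eq:S14}, the form $Ec'^2+2Fc'd'+Gd'^2$ is degenerate on the graphs \eqref{eq:graphs}. This gives
\begin{align*}
 P_1:\quad&\xi=1+c=\tfrac12(v+1/v)^2,& E&=-16c^2\xi,&\eta&=(Ec'+Fd')/\sqrt E,\\
 P_2:\quad&\xi=8(1+id)=4i(v-i/v)^2,& G&=-16d^2\xi,&\eta&=(Fc'+Gd')/\sqrt G.
\end{align*}
The square roots are odd Laurent polynomials in $v$, so $P_1,P_2\in M_{+-}$. Substituting $\varsigma$ gives $P_1',P_2'\in M_{-+}$, with $\xi=1+id'$ and $\xi=8(1-c')$.

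For the last two sections put $w=sv^{\pm1}$, with $k=13$ for the upper sign and $k=5$ for the lower sign. Set
\[
 T=T_1\pm T_2=\tfrac12(w^2-w^{-2}),\qquad\mu=\alpha\mp2\beta+\gamma=k(16-k\xi).
\]
Completing the square in \eqref{eq:W14} gives
\[
 \mu\eta^2=\bigl(\mu T_2+(\beta\mp\alpha)T\bigr)^2+q\,(64T^2+\mu\xi).
\]
For $\xi=4(w+1/w)^2/k$ one has $\mu=-4k(w-1/w)^2$, and the last term vanishes. This defines $R_\pm\in M_{--}$. The section $R_+$ is fixed by $\sigma\tau^{-1}$, and $R_-$ is fixed by $\sigma\tau$. Hence $\sigma\tau R_\pm=\mp R_\pm$.

At $c=0$, $\xi=1$ one has $E=F=0\ne G$, so the nodes in $\mathcal A$ lie over $c=d'=0$. At $d=0$, $\xi=8$ one has $F=G=0\ne E$, so the nodes in $\mathcal A'$ lie over $d=c'=0$. In both cases $w^4=-1$. The values of $\xi$ over these points are as follows.
\[
\begin{array}{c|c|cccc}
 &\text{node}&P_1,P_1'&P_2,P_2'&Q_\pm&R_\pm\\\hline
 \mathcal A&1&1&0\text{ or }16&9\pm\sqrt{65}&8/k\\
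 \mathcal A'&8&0\text{ or }2&8&9\pm\sqrt{65}&8/k
\end{array}
\]
Thus, among the listed sections, exactly $P_1,P_1'$ pass through the nodes in $\mathcal A$, and exactly $P_2,P_2'$ pass through those in $\mathcal A'$.

\end{document}
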